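\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Quest}[Thm]{Question}
\newtheorem{Th}{Theorem}
\renewcommand{\theTh}{\Alph{Th}}
\newtheorem{Cr}[Th]{Corollary}
\theoremstyle{definition}
\newtheorem{Defi}[Thm]{Definition}
\newtheorem{Not}[Thm]{Notation}
\newtheorem{Ex}[Thm]{Example}

\newenvironment{enuma}{\begin{enumerate}[{\rm(a) }]}{\end{enumerate}}

\newcommand{\calf}{\mathcal{F}}
\newcommand{\Sol}{\mathcal{F}_{\mathrm{Sol}}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\nsg}{\trianglelefteq}
\newcommand{\gen}[1]{\langle#1\rangle}
\newcommand{\til}[1]{\widetilde{#1}}
\DeclareMathOperator{\Aut}{Aut}
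\DeclareMathOperator{\Inn}{Inn}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Lift}{Lift}
\DeclareMathOperator{\diag}{diag}
\newcommand{\autf}{\Aut_{\calf}}
\newcommand{\GL}{\mathit{GL}}
\newcommand{\SL}{\mathit{SL}}
\newcommand{\SU}{\mathit{SU}}
\newcommand{\Sp}{\mathit{Sp}}
\newcommand{\SO}{\mathit{SO}}
\newcommand{\PSL}{\mathit{PSL}}
\newcommand{\PGL}{\mathit{PGL}}
\newcommand{\Spin}{\mathrm{Spin}}

\begin{document}

\title{Growth of exoticity indices of fusion systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Every saturated fusion system $\calf$ over a finite $p$-group $S$ is induced
by conjugation in some finite group containing $S$. Park's exoticity index
$e(\calf)$ is the least $d$ for which such a group can be chosen with Sylow
$p$-subgroups of order $p^d|S|$. It vanishes exactly when $\calf$ is
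realizable, and it seems that no fusion system has been shown to have index
greater than one.

We prove that the exoticity index is unbounded at every prime. Along the
family of Benson--Solomon fusion systems, and along families found by Ruiz
at the primes $p\ge5$, it eventually lies between two positive powers of
$|S|$. So for these fusion systems, the enormous Sylow subgroups that appear
in Park's construction cannot be avoided.
\end{abstract}

\maketitle

\section*{Introduction}

Fix a prime $p$. If $S$ is a $p$-subgroup of a group $G$, then conjugation
in $G$ defines a fusion system $\calf_S(G)$ over $S$. A saturated fusion
system is \emph{realizable} if it has this form with $G$ finite and $S$ a
Sylow subgroup, and is \emph{exotic} otherwise. The distinction disappears
when either requirement is dropped. Leary and Stancu \cite{LS} and Robinson
\cite{Robinson} obtained all saturated fusion systems from infinite groups,
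and Park \cite{Park1} showed that each one is equal to $\calf_S(G)$ for some
finite group $G$ in which $S$ need not be Sylow. We say that such a finite
group \emph{induces} the fusion system. Park then defined the
\emph{exoticity index}
\[ e(\calf)=\min\bigl\{\log_p\bigl(|G|_p/|S|\bigr) \,\big|\,
   G \text{ is finite and induces } \calf\bigr\} \]
as a measure of how far $\calf$ is from being realizable.

Park's groups are wreath products $S\wr\Sigma_n$, where $n$ is determined by
a characteristic biset, and they are very large. For the three exotic
systems of Ruiz and Viruel, over a group of order $7^3$, they give upper
bounds for $e(\calf)$ in the hundreds of thousands, and in \cite{Park2} Park
asked whether those groups can be cut down. Behind this lies the general
problem of how large $e(\calf)$ can be. A proof of exoticity begins by
assuming that $S$ is Sylow, so it shows only that $e(\calf)\ge1$. As far as
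we know, no better lower bound has been found for any fusion system.

In this paper, we show that the index is unbounded, and that it can be as
large as a power of $|S|$. Our first result concerns the Benson--Solomon
systems $\Sol(q)$, constructed by Levi and Oliver \cite{LO}.

\begin{Th}[Theorems \ref{t:Sol} and \ref{t:upper}] \label{ThA}
Let $q$ be an odd prime power, and let $2^{a+1}$ be the largest power of $2$
that divides $q^2-1$. Thus $\Sol(q)$ is a fusion system over a group of
order $2^{3a+4}$. If $a\ge9$, then
\[ 2^{a-1}-3a-4 \le e(\Sol(q)) \le 2^{ca}, \]
where $c$ is an absolute constant.
\end{Th}

At odd primes, we look at the subsystems of index prime to $p$ in fusion
systems of general linear groups. These were determined by Ruiz \cite{Ruiz},
and also appear in work of Broto and M\o ller \cite{BM}. For
$k\mid m\mid(p-1)$ and $n\ge p$, there is such a system $\calf(m,k,n;a)$
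over a group of order $p^{an+v_p(n!)}$, in which a subgroup $(C_{p^a})^n$
has the reflection group $G(m,k,n)$ as its automizer (see Notation
\ref{n:Ruiz}). It is exotic when $k\ge3$.

\begin{Th}[Theorems \ref{t:Ruiz} and \ref{t:upper}] \label{ThB}
Assume that $3\le k\mid m\mid(p-1)$, $n\ge p+2$, and $p^{a-1}\ge248$. Then
\[ p^{a-1}-an-v_p(n!) \le e(\calf(m,k,n;a)) \le p^{ca}, \]
where $c$ depends only on $p$ and $n$.
\end{Th}

Theorem \ref{ThB} provides examples at all primes $p\ge5$. At the remaining
prime, we obtain only a logarithmic lower bound.

\begin{Th}[Theorem \ref{t:three} and Example \ref{ex:three}] \label{ThC}
For each $a\ge2$, there is a simple fusion system $\calf$ over a group of
order $3^{2a}$ such that $e(\calf)\ge a-9$.
\end{Th}

\begin{Cr} \label{CrD}
For every prime $p$, the exoticity indices of saturated fusion systems over
finite $p$-groups are unbounded. If $p\ne3$, then there are $\varepsilon>0$
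and saturated fusion systems $\calf$ over arbitrarily large $p$-groups $S$
such that $e(\calf)\ge|S|^\varepsilon$.
\end{Cr}

The starting point for the lower bounds is an idea of Broto, Levi, and
Oliver \cite[\S\S\,6--7]{BLO}. To show that certain fusion systems over
discrete $p$-toral groups are not unions of realizable ones, they consider
finite stages with a homocyclic subgroup $T$ of large exponent. The absence
of strongly closed subgroups pushes $T$ into the generalized Fitting
subgroup of a realizing group, the size of $T$ forces the components to be
of Lie type in characteristic different from $p$, and the automizer of $T$
is then compared with Weyl groups. (A reduction to simple groups by means of
strongly closed subgroups appears already in \cite[\S\,9]{BLO2}.) We show in
Theorem \ref{t:layer} that the first two steps do not need $S$ to be Sylow.
They go through whenever $\log_p|G|_p$ is less than $1/p$ times the exponent
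of $T$. Like the results in \cite{BLO} on which it is modelled, this theorem
depends on the classification of finite simple groups, and hence so do all
of our lower bounds.

Weyl groups are then enough to rule out components of exceptional type. They
say nothing about classical components, which can now have arbitrarily large
rank, and here a different argument is needed. In each of the two families,
we find an abelian subgroup of $S$ with an automorphism that is not in
$\calf$, but that no classical group can distinguish from those that are.
This is an instance of the difference between conjugacy and elementwise
conjugacy of homomorphisms, studied for Lie groups by Larsen \cite{Larsen}.

Section \ref{s:induce} contains some elementary lemmas, and Theorem
\ref{t:layer} is proven in Section \ref{s:layer}. The lower bounds in
Theorems \ref{ThA}, \ref{ThB}, and \ref{ThC} are shown in Sections
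\ref{s:Sol}, \ref{s:Ruiz}, and \ref{s:three}, respectively. In Section
\ref{s:upper}, we construct finite groups that induce a given fusion system
without using bisets, and deduce the upper bounds.

\medskip

\textbf{Notation:} We refer to \cite[Part I]{AKO} for the basic theory of
fusion systems. We write $c_g$ for the homomorphism $(x\mapsto gxg^{-1})$,
and $\Aut_G(P)$ for the group of automorphisms of $P$ of this form with
$g\in G$. Also,
\begin{itemize}
\item $v_p(-)$ is the $p$-adic valuation, and $\nu(G)=v_p(|G|)$ for a finite
group $G$;
\item $E(G)$ is the product of the components of $G$;
\item $A^*$ is the character group of a finite abelian group $A$;
\item $\Omega_1(A)$ is the $p$-torsion subgroup of an abelian group $A$; and
\item $\bG^F$ is the fixed subgroup of a Steinberg endomorphism $F$ of an
algebraic group $\bG$.
\end{itemize}

\section{Groups that induce a fusion system} \label{s:induce}

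We first look at how a fusion system sees the normal subgroups of a group
that induces it.

\begin{Lem} \label{l:normal}
Let $\calf$ be a saturated fusion system over a finite $p$-group $S$, let
$G$ be a finite group that induces $\calf$, and fix $N\nsg G$.
\begin{enuma}
\item The group $G/O_{p'}(G)$ also induces $\calf$.
\item If $S\le N$, then $\Aut_N(P)\ge O^{p'}(\autf(P))$ for each $P\le S$.
\item Assume that $S$ is nonabelian, and that no proper nontrivial subgroup
of $S$ is strongly closed in $\calf$. Then $S\cap N=1$ or $S\le N$. If
$S\le N$, and $M\le N$ is normal in $G$ with $N/M$ solvable, then $S\le M$.
\end{enuma}
\end{Lem}

\begin{proof}
\textbf{(a) } If $P\le S$ and $c_g(P)\le S\,O_{p'}(G)$, then by Sylow's
theorem there is $y\in O_{p'}(G)$ such that $c_{yg}(P)\le S$.

\smallskip\noindent\textbf{(b) } Since $N\nsg G$, we may replace $P$ by a
fully normalized $\calf$-conjugate. Then $\Aut_N(P)$ is normal in
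$\Aut_G(P)=\autf(P)$ and contains the Sylow $p$-subgroup $\Aut_S(P)$.

\smallskip\noindent\textbf{(c) } The first statement holds since $S\cap N$
is strongly closed in $\calf$. If $S\le N$, then $S\cap[N,N]\ge[S,S]\ne1$,
and hence $S\le[N,N]$. So $S$ lies in every term of the derived series of
$N$.
\end{proof}

We will also use the following form of Alperin's fusion theorem (see
\cite[\S\,I.7]{AKO}): each morphism in a saturated fusion system $\calf$
over $S$ is a composite of restrictions of elements of the groups
$O^{p'}(\autf(P))$ for $P\le S$, followed by the restriction of one element
of $\autf(S)$.

To work with one component of $G$ at a time, we have to lift subgroups of
$S$ to a central extension.

\begin{Defi}
For finite groups $P$ and $\Gamma$, let $\Rep(P,\Gamma)$ be the set of
$\Gamma$-conjugacy classes of homomorphisms $P\to\Gamma$. The group
$\Aut(P)$ acts on it by composition. If $\til\Gamma\to\Gamma$ is a central
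extension and $\rho\in\Rep(P,\Gamma)$, then $\Lift(\rho)$ denotes the
preimage of $\rho$ in $\Rep(P,\til\Gamma)$.
\end{Defi}

Note that the class of an inclusion $P\le\Gamma$ is fixed by
$\alpha\in\Aut(P)$ if and only if $\alpha\in\Aut_\Gamma(P)$.

\begin{Lem} \label{l:lift}
Let $\til\Gamma\to\Gamma$ be a central extension of finite groups with
kernel $Z$. Let $P$ be a finite $p$-group, and assume that
$\rho\in\Rep(P,\Gamma)$ is fixed by $K\le\Aut(P)$.
\begin{enuma}
\item The class of the extension pulls back under $\rho$ to a $K$-invariant
element of $H^2(P;Z)$, which vanishes if and only if
$\Lift(\rho)\ne\emptyset$.
\item If $\Lift(\rho)\ne\emptyset$, then it is a torsor under a quotient
$M(\rho)$ of $\Hom(P,Z)$ by a $K$-submodule, compatibly with the actions of
$K$. In particular, two $K$-fixed lifts differ by an element of $M(\rho)^K$.
\item If a Sylow $p$-subgroup of $K$ fixes an element of $\Lift(\rho)$, then
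so does $K$.
\end{enuma}
\end{Lem}

\begin{proof}
Point (a) holds since inner automorphisms of $\Gamma$ act trivially on
$H^2(\Gamma;Z)$. The abelian group $\Hom(P,Z)$ acts on $\Lift(\rho)$ by
pointwise multiplication, transitively and $K$-equivariantly, and this
proves (b). The obstruction to the existence of a $K$-fixed point in the
torsor lies in $H^1(K;M(\rho))$. Since $M(\rho)$ is a $p$-group, restriction
from $K$ to a Sylow $p$-subgroup is injective on this group, and (c)
follows.
\end{proof}

The next lemma is standard.

\begin{Lem} \label{l:torus}
Let $\bG$ be a connected reductive group over an algebraically closed field
of characteristic different from $p$, and let $A\le\bG$ be a finite abelian
$p$-subgroup.
\begin{enuma}
\item The group $A$ normalizes a maximal torus of $\bG$.
\item If $A$ lies in a maximal torus $\bT$, then each element of
$\Aut_{\bG}(A)$ is induced by an element of the Weyl group
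$N_{\bG}(\bT)/\bT$.
\end{enuma}
\end{Lem}

\begin{proof}
Point (a) is a special case of \cite[II.5.16]{SS}. Point (b) follows from
the conjugacy of the maximal tori in $C_{\bG}(A)$.
\end{proof}

\section{Components with elements of large order} \label{s:layer}

In \cite[\S\,6]{BLO}, the simple groups of Lie type in characteristic
different from $p$ are recognized by the \emph{subexponent} of a Sylow
$p$-subgroup. That invariant does not behave well on passing to subgroups,
so we compare element orders with the order of a Sylow subgroup instead.
Recall that if $\GL_d(\overline{\F}_p)$ has an element of order $p^a$, then
$d>p^{a-1}$.

\begin{Lem} \label{l:simple}
Assume that $p^{a-1}\ge248$. Let $L$ be a nonabelian finite simple group
that has an element of order $p^a$, and assume that $\nu(L)<p^{a-1}$. Then
$L$ is of Lie type in characteristic different from $p$.
\end{Lem}

\begin{proof}
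We use the classification of finite simple groups. Elements of sporadic
groups and of the Tits group have order at most $119$. If $L$ is
alternating, then its degree is at least $p^a$, and
$\nu(L)\ge(p^a-1)/(p-1)-1\ge p^{a-1}$.

If $L$ is of Lie type in characteristic $p$, then
$L\le\PGL_d(\overline{\F}_p)$, where $d$ is the dimension of the natural
module if $L$ is classical, and $d\le248$ otherwise. A $p$-element lifts to
a unipotent matrix of the same order, so $d>p^{a-1}$ and $L$ is classical.
Then $\nu(L)$ is at least the number of positive roots, which is at least
$d-1\ge p^{a-1}$.
\end{proof}

We can now prove our replacement for \cite[Lemma 7.3]{BLO} in the situation
where $S$ is not a Sylow subgroup.

\begin{Thm} \label{t:layer}
Let $\calf$ be a saturated fusion system over a nonabelian finite $p$-group
$S$, such that no proper nontrivial subgroup of $S$ is strongly closed in
$\calf$. Assume that $S$ has an element of order $p^a$, where
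$p^{a-1}\ge248$. Let $G$ be a finite group that induces $\calf$, and assume
that $O_{p'}(G)=1$ and $\nu(G)<p^{a-1}$. Then
\begin{enuma}
\item $S\le E(G)$; and
\item if $L$ is a component of $G$ and $L/Z(L)$ has an element of order
$p^a$, then $L$ is a central quotient of $\bG^F$ for some simply connected
simple algebraic group $\bG$ in characteristic different from $p$.
\end{enuma}
\end{Thm}

\begin{proof}
\textbf{(a) } Set $Q=O_p(G)$, and let $L_1,\dots,L_t$ be the components of
$G$. Since $O_{p'}(G)=1$, each $L_i/Z(L_i)$ has order divisible by $p$. So
$t$ and the rank $d$ of $Q/\Phi(Q)$ are both at most $\nu(G)<p^{a-1}$. Let
$N\nsg G$ be the subgroup of elements that normalize each $L_i$ and act
trivially on $Q/\Phi(Q)$. Then $G/N$ embeds in $\Sigma_t\times\GL_d(p)$,
which has no element of order $p^a$. Thus $S\cap N\ne1$, and $S\le N$ by
Lemma \ref{l:normal}(c).

Set $C=C_N(E(G))$. An element of $C$ of order prime to $p$ centralizes $Q$,
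since it acts trivially on $Q/\Phi(Q)$. Hence it lies in the centralizer of
the generalized Fitting subgroup $Q\,E(G)$. That centralizer is the center
of $Q\,E(G)$, which is a $p$-group. So $C$ is a $p$-group. Also,
$N/(C\,E(G))$ embeds in the product of the groups $\Out(L_i)$, and these are
solvable by the classification. Thus $N/E(G)$ is solvable, and $S\le E(G)$
by Lemma \ref{l:normal}(c) again.

\smallskip\noindent\textbf{(b) } By Lemma \ref{l:simple}, $L/Z(L)$ is of Lie
type in some characteristic $r\ne p$. The exceptional part of its Schur
multiplier is an $r$-group \cite[\S\,6.1]{GLS3}, while $Z(L)$ is a
$p$-group. So $L$ is a quotient of the universal version of $L/Z(L)$.
\end{proof}

\begin{Not} \label{n:layer}
In the situation of Theorem \ref{t:layer}, set $\Gamma=E(G)=L_1\cdots L_t$.
Call $L_i$ \emph{large} if $L_i/Z(L_i)$ has an element of order $p^a$. Set
$\til L_i=\bG_i^F$ as in point (b) when $L_i$ is large, and $\til L_i=L_i$
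otherwise. Then $\til\Gamma=\til L_1\times\cdots\times\til L_t$ is a central
extension of $\Gamma$, and we let $Z$ be its kernel. For $P\le S$, let
$\rho_P\in\Rep(P,\Gamma)$ be the class of the inclusion. For
$\sigma\in\Rep(P,\til\Gamma)$, let $\sigma_i\in\Rep(P,\til L_i)$ be its
$i$-th coordinate.
\end{Not}

We will use this as follows. For $\sigma\in\Lift(\rho_P)$ and
$\alpha\in\Aut(P)$,
\begin{equation} \label{e:glue}
\alpha \text{ fixes $\sigma_i$ for each $i$} \quad\Longrightarrow\quad
\alpha\in\Aut_\Gamma(P)\le\autf(P).
\end{equation}
This holds since conjugacy in a direct product can be tested in each factor.

\section{The Benson--Solomon fusion systems} \label{s:Sol}

Throughout this section, $p=2$, $q$ is an odd prime power,
$v_2(q^2-1)=a+1$, and $\calf=\Sol(q)$. This is a saturated fusion system
over a Sylow $2$-subgroup $S$ of $\Spin_7(q)$, it contains
$\calf_S(\Spin_7(q))$, and $|S|=2^{3a+4}$. The other properties that we need
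are collected in the next proposition.

\begin{Prop}[{\cite[Lemma 3.1]{LO}, \cite{AC}, \cite[\S\,2]{HL}}]
\label{p:Sol}
\begin{enuma}
\item For each $d\le3$, any isomorphism between two elementary abelian
subgroups of $S$ of rank $d$ is in $\calf$.
\item There are an elementary abelian subgroup $U\le S$ of rank $4$ and an
element $1\ne x\in U$ such that $\autf(U)$ is the stabilizer of $x$ in
$\Aut(U)\cong\GL_4(2)$.
\item There is a weakly closed subgroup $T\cong(C_{2^a})^3$ with $C_S(T)=T$
and $\autf(T)\cong C_2\times\GL_3(2)$. It is the $2^a$-torsion subgroup of a
maximal torus of the algebraic group $\Spin_7$, and $\Aut_{\Spin_7(q)}(T)$
is the Weyl group $W(B_3)$.
\end{enuma}
\end{Prop}

We fix $U$, $x$, and $T$, with $U$ fully normalized, and let
$H\cong\GL_3(2)$ be the commutator subgroup of $\autf(T)$. Since $H$ is
simple, it acts faithfully on $\Omega_1(T)$.

\begin{Lem} \label{l:Sol}
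\begin{enuma}
\item No proper nontrivial subgroup of $S$ is strongly closed in $\calf$.
\item $\autf(S)=\Inn(S)$.
\item The elements of each four-subgroup of $H$ have sum zero in the
endomorphism ring of $T$.
\end{enuma}
\end{Lem}

\begin{proof}
\textbf{(a) } A nontrivial strongly closed subgroup contains all involutions
in $S$, by Proposition \ref{p:Sol}(a). So it contains $Z(\Spin_7(q))$, and
its image in $\Omega_7(q)$ is nontrivial and strongly closed. By a theorem
of Foote \cite{Foote}, the only simple groups with a strongly closed
$2$-subgroup that is neither trivial nor Sylow are $U_3(2^n)$ and
$\mathit{Sz}(2^n)$.

\smallskip\noindent\textbf{(b) } The Sylow $2$-subgroups of $\autf(T)$ are
self-normalizing. So an element of odd order in $\autf(S)$ is the identity
on $T$, and hence on $S$ since $C_S(T)=T$.

\smallskip\noindent\textbf{(c) } Since $W(B_3)$ has odd index in $\autf(T)$,
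we may assume that the four-subgroup lies in $W(B_3)$. Its elements have
determinant one, since $H$ is perfect and $a\ge2$. A four-group of rotations
of $\mathbb{R}^3$ fixes no nonzero vector, so the sum of its elements is
zero on the coroot lattice, and hence on $T$.
\end{proof}

The automizer of $T$ is already enough to rule out components of exceptional
type.

\begin{Lem} \label{l:E8}
Assume that $a\ge8$, and let $\bG$ be a simple algebraic group of type $E_8$
in odd characteristic. Then there is no embedding $T\le\bG$ such that
$\Aut_{\bG}(T)\ge H$.
\end{Lem}

\begin{proof}
Assume otherwise. By Lemma \ref{l:torus}(a), $T$ normalizes a maximal torus
$\bT$. The $2$-elements of the Weyl group $W\le\GL_8(\Z)$ have order at most
$16$, so the group $A$ of $16$-th powers in $T$ lies in $\bT$. By Lemma
\ref{l:torus}(b), each element of $H$ acts on $A$ as some element of $W$.

Let $\Lambda$ be the root lattice. Identify $\Omega_1(\bT)$ with
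$\Lambda/2\Lambda$, equipped with the $W$-invariant quadratic form
$(\lambda,\lambda)/2$ of plus type. Its nonsingular vectors correspond to
the $120$ pairs of opposite roots. The form is constant on the nonzero
vectors of $B=\Omega_1(A)$, since $H$ permutes them transitively. As
$\dim(B)=3$, the form has a nontrivial zero on $B$, and so $B$ is totally
singular. Thus $B^\perp/B$ is a hyperbolic plane, and has just one
nonsingular vector. It follows that exactly $16$ roots
$\pm\beta_1,\dots,\pm\beta_8$ are trivial on $B$, and that their classes lie
in one coset of $B$. Their inner products are therefore even, so the
$\beta_j$ are pairwise orthogonal, and
\begin{equation} \label{e:frame}
2\lambda=\textstyle\sum_{j=1}^8(\lambda,\beta_j)\beta_j
\qquad\text{for all $\lambda\in\Lambda$.}
\end{equation}

The characters $\pm\beta_j|_A$ form an $H$-invariant subset of $A^*$. So the
stabilizer of each of them has index at most $16$ in $H\cong\GL_3(2)$, and
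hence contains an element of order $7$ or a four-group. An element of order
$7$ fixes no nonzero element of $A^*$. By Lemma \ref{l:Sol}(c), an element
of $A^*$ fixed by a four-group has order at most $4$. Thus $4\beta_j|_A=0$
for each $j$, and by \eqref{e:frame}, $A$ has exponent at most $8$. But $A$
has exponent $2^{a-4}\ge16$.
\end{proof}

For classical components, we use the subgroup $U$. Set $K=\autf(U)$, the
stabilizer of $x$. Note that $K$ fixes no nonzero element of $U^*$.

\begin{Lem} \label{l:classical2}
Let $\til L$ be a special linear, special unitary, symplectic, or spin group
over a finite field of odd characteristic, and let
$\sigma\in\Rep(U,\til L)$ be fixed by $K$. Assume there are subgroups
$R,R'<U$ of index $2$ with $x\in R'\smallsetminus R$, and an isomorphism
$\psi\colon R'\to R$, such that $\sigma|_{R'}=\sigma|_R\circ\psi$ in
$\Rep(R',\til L)$. Then $\sigma$ is fixed by $\Aut(U)$.
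\end{Lem}

\begin{proof}
Let $V$ be the natural module, with its form (taken to be zero in the linear
case). Under a representative of $\sigma$, it splits as the orthogonal sum
of its weight spaces $V_\lambda$, for $\lambda\in U^*$. The group $K$ has
two orbits on the nontrivial characters of $U$, distinguished by their value
at $x$. So there are spaces $V_+$ and $V_-$ such that for each nontrivial
$\lambda$, $V_\lambda$ is isometric to $V_+$ if $\lambda(x)=1$, and to $V_-$
if $\lambda(x)=-1$.

For each nontrivial character of $R$, the weight space is isometric to
$V_+\perp V_-$. For a nontrivial character of $R'$ that is trivial on $x$,
it is isometric to $V_+\perp V_+$. These two spaces are isometric since
$\sigma|_{R'}=\sigma|_R\circ\psi$, and so $V_+\cong V_-$ by Witt's
cancellation theorem.

Identify the $15$ spaces $V_\lambda$, for $\lambda$ nontrivial, with each
other by isometries. Permuting them then defines a homomorphism from
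$\Aut(U)$ to the isometry group of $V$, which realizes the action of
$\Aut(U)$ on $U$. Since $\Aut(U)$ is perfect, its image lies in $\SL(V)$,
$\SU(V)$, $\Sp(V)$, or $\Omega(V)$. This proves the lemma in the first three
cases.

If $\til L=\Spin(V)$, then we have shown that the image $\rho$ of $\sigma$
in $\Rep(U,\Omega(V))$ is fixed by $\Aut(U)$. Since $K$ has odd index in
$\Aut(U)$ and fixes $\sigma$, Lemma \ref{l:lift}(c) provides
$\sigma'\in\Lift(\rho)$ fixed by $\Aut(U)$. Now $M(\rho)$ is a quotient of
the simple $\Aut(U)$-module $U^*$, so $M(\rho)^K=0$, and $\sigma=\sigma'$ by
Lemma \ref{l:lift}(b).
\end{proof}

We are now ready to prove the lower bound in Theorem \ref{ThA}.

\begin{Thm} \label{t:Sol}
If $a\ge9$, then $\nu(G)\ge2^{a-1}$ for each finite group $G$ that induces
$\Sol(q)$. Thus $e(\Sol(q))\ge2^{a-1}-3a-4$.
\end{Thm}

\begin{proof}
Assume that $G$ induces $\calf$ and $\nu(G)<2^{a-1}$. By Lemma
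\ref{l:normal}(a), we may assume that $O_{2'}(G)=1$. Theorem \ref{t:layer}
applies by Lemma \ref{l:Sol}(a), and we use Notation \ref{n:layer}. By
Lemmas \ref{l:normal}(b) and \ref{l:Sol}(b) and Alperin's fusion theorem,
$\calf_S(\Gamma)=\calf$.

\smallskip\noindent\textbf{Step 1: } We first construct lifts of $T$ and
$U$. The class in $H^2(S;Z)=H^2(S;O_2(Z))$ of the extension $\til\Gamma$ is
stable with respect to $\calf$, and hence with respect to $\Spin_7(q)$. So
it is the restriction of an element of $H^2(\Spin_7(q);O_2(Z))$. That group
vanishes, since $\Spin_7(q)$ is perfect with Schur multiplier of odd order.
Thus $\rho_S$ has a lift. For each $P\le S$, the restriction of this lift to
$P$ is fixed by $\Aut_S(P)$. Since $T$ and $U$ are fully normalized, Lemma
\ref{l:lift}(c) gives
\[ \tau\in\Lift(\rho_T) \text{ fixed by $\autf(T)$,}
\qquad\text{and}\qquad \sigma\in\Lift(\rho_U) \text{ fixed by $K$.} \]

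\smallskip\noindent\textbf{Step 2: } Choose $R,R'<U$ of index $2$ with
$x\in R'\smallsetminus R$, and an isomorphism $\psi\colon R'\to R$. We claim
that
\begin{equation} \label{e:RR'}
\sigma|_{R'}=\sigma|_R\circ\psi .
\end{equation}
By Proposition \ref{p:Sol}(a), both sides lie in $\Lift(\rho_{R'})$, and
$\rho_{R'}$ is fixed by $\Aut(R')$. Each automorphism of $R$ extends to an
element of $K$, so the right hand side is fixed by $\Aut(R')$. Likewise, the
left hand side is fixed by the stabilizer $K'$ of $x$ in $\Aut(R')$. The
$\Aut(R')$-module $M(\rho_{R'})$ is a quotient of $\Hom(R',Z)$, and hence is
a direct sum of copies of the simple module $(R')^*$. As $K'$ fixes no
nonzero element of $(R')^*$, the claim follows from Lemma \ref{l:lift}(b).

\smallskip\noindent\textbf{Step 3: } Fix $i$. We show that $\Aut(U)$ fixes
$\sigma_i$. The kernel of the projection $S\to L_i/Z(L_i)$ is strongly
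closed in $\calf_S(\Gamma)=\calf$, so this projection is trivial or
injective. If it is trivial, then $\sigma_i$ is a $K$-invariant homomorphism
from $U$ to $Z(\til L_i)$, and hence is trivial.

If the projection is injective, then $L_i$ is large. Assume that $\til L_i$
is not one of the groups in Lemma \ref{l:classical2}. Then $\bG_i$ is simply
connected of type $G_2$, $D_4$, $F_4$, $E_6$, $E_7$, or $E_8$, and so embeds
in a group of type $E_8$. Since $\tau_i$ is injective and fixed by $H$, this
contradicts Lemma \ref{l:E8}. So Lemma \ref{l:classical2} applies, by
\eqref{e:RR'}, and $\Aut(U)$ fixes $\sigma_i$.

\smallskip

By \eqref{e:glue}, we now have $\autf(U)=\Aut(U)$. This contradicts
Proposition \ref{p:Sol}(b).
\end{proof}

\section{Subsystems of fusion systems of general linear groups}
\label{s:Ruiz}

We now turn to odd primes, and start by recalling the fusion systems in
Theorem \ref{ThB}.

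\begin{Not} \label{n:Ruiz}
Fix $3\le k\mid m\mid(p-1)$, $n\ge p$, and $a\ge1$. In particular, $p\ge5$.
Let $G(m,1,n)$ be the group of $n\times n$ monomial matrices whose nonzero
entries are $m$-th roots of unity in $\Z_p$. For $w\in G(m,1,n)$, let
$\delta(w)$ be the product of its nonzero entries. Then $\delta$ is a
homomorphism, and
\[ G(m,k,n)=\{w\in G(m,1,n)\,|\,\delta(w)^{m/k}=1\}. \]

Choose a prime power $q$ of order $m$ modulo $p$ with $v_p(q^m-1)=a$. Then
$\GL_{mn}(q)$ has a Sylow $p$-subgroup $S=T\rtimes S_0$, where
$T\cong(C_{p^a})^n$ and $S_0$ is a Sylow $p$-subgroup of $\Sigma_n$. The
subgroup $T$ is weakly closed, with $C_S(T)=T$ and automizer $G(m,1,n)$. By
\cite{Ruiz}, the fusion system of $\GL_{mn}(q)$ has a unique saturated
subsystem $\calf$ of index prime to $p$ such that $\autf(T)=G(m,k,n)$. We
denote it by $\calf(m,k,n;a)$; the choice of $q$ will play no role.
\end{Not}

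In the rest of the section, $\calf=\calf(m,k,n;a)$. Let $D$ be the group of
diagonal matrices in the kernel of $\delta$, and set
\[ W_0=D\rtimes A_n=O^{p'}(\autf(T)). \]
The characters by which $D$ acts on the $n$ factors of $T$ are distinct and
nontrivial, and $A_n$ permutes them transitively. So $W_0$ acts irreducibly
on $\Omega_1(T)$ and on $T/\Phi(T)$.

\begin{Lem} \label{l:Ruiz-sc}
No proper nontrivial subgroup of $S$ is strongly closed in $\calf$.
\end{Lem}

\begin{proof}
Let $P\ne1$ be strongly closed. Then $P$ meets $Z(S)\le T$, and so
$P\ge\Omega_1(T)$. Each element of order $p$ in $S$ is conjugate in
$\GL_{mn}(q)$ to an element of $T$. It is also $\calf$-conjugate to one, by
the form of Alperin's theorem stated in Section \ref{s:induce}, since
$\calf$ has index prime to $p$ and $T$ is weakly closed. So $P$ contains
$S_0$, which is generated by elements of order $p$. Then $P\cap T$ is
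$W_0$-invariant and contains $[T,S_0]\nleq\Phi(T)$, and hence $P\ge T$.
\end{proof}

The next lemma provides the automorphism that classical groups fail to
exclude.

\begin{Lem} \label{l:witness}
If $n\ge p+2$, then there are $R\le\Omega_1(T)$ and $\alpha\in\Aut(R)$ such
that
\begin{enuma}
\item for each $y\in R$, there is $d\in D$ such that $\alpha(y)=d(y)$; and
\item $\alpha^2\notin\autf(R)$.
\end{enuma}
\end{Lem}

\begin{proof}
Identify $\Omega_1(T)$ with $\F_p^n$. Choose nonzero linear forms
$\lambda_1,\dots,\lambda_{p+1}$ on $\F_p^2$ whose kernels are the $p+1$
lines, and set
\[ R=\bigl\{(\lambda_1(v),\dots,\lambda_{p+1}(v),y_{p+2},\dots,y_n)
\,\big|\, v\in\F_p^2,\ y_j\in\F_p\bigr\}. \]
Let $u$ be a primitive $m$-th root of unity, set $w=\diag(1,\dots,1,u)$, and
set $\alpha=w|_R$.

\smallskip\noindent\textbf{(a) } Each $y\in R$ has a zero among its first
$p+1$ coordinates. Let $d$ be the matrix obtained from $w$ by putting
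$u^{-1}$ in that position on the diagonal.

\smallskip\noindent\textbf{(b) } Assume that $\alpha^2\in\autf(R)$. Since
$T$ is abelian and weakly closed, the extension axiom implies that $\alpha^2$
is the restriction of some $w'\in\autf(T)=G(m,k,n)$. Then $w^{-2}w'$ is the
identity on $R$. None of the $n$ coordinate functions vanishes identically
on $R$, so the product of the entries of $w^{-2}w'$ along each cycle of its
underlying permutation is $1$. Hence $\delta(w')=u^2$ and $u^{2m/k}=1$,
which is impossible since $k\ge3$.
\end{proof}

\begin{Lem} \label{l:classicalp}
Let $\bG$ be a simply connected simple algebraic group of type $A$, $B$,
$C$, or $D$ in characteristic different from the odd prime $p$. Let $R$ be a
finite abelian $p$-group, and fix $\alpha\in\Aut(R)$. Let
$f\colon R\to\bG^F$ be a homomorphism such that $f(\alpha(y))$ is conjugate
to $f(y)$ for each $y\in R$. Then $f\circ\alpha^2$ is conjugate to $f$ in
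$\bG^F$.
\end{Lem}

\begin{proof}
In characteristic $2$, the finite groups of type $B$ are also of type $C$,
so we may exclude type $B$ there. Let $V$ be the natural module for $\bG$.
The two actions of $R$ on $V$, via $f$ and via $f\circ\alpha$, have the same
Brauer character, and hence the same weight multiplicities. In the
symplectic and orthogonal cases, since $|R|$ is odd, the weight spaces
$V_\lambda$ and $V_{\lambda^{-1}}$ for $\lambda\ne1$ are totally singular
and dual to each other. So in all cases the two actions are conjugate by an
element $g$ of $\SL(V)$, $\Sp(V)$, or $O(V)$, respectively. Then $g^2$
conjugates the action via $f$ to that via $f\circ\alpha^2$, and in the
orthogonal case it lies in the identity component $\SO(V)$. Homomorphisms
from $R$ to $\SO(V)$ lift uniquely to $\Spin(V)$. Thus there is $h\in\bG$
such that $c_h\circ f=f\circ\alpha^2$.

The weight decomposition also shows that $C_{\bG}(f(R))$ is a Levi subgroup,
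and hence is connected. It is $F$-stable and contains $h^{-1}F(h)$. By the
Lang--Steinberg theorem, $h$ can be chosen in $\bG^F$.
\end{proof}

\begin{Thm} \label{t:Ruiz}
Assume that $3\le k\mid m\mid(p-1)$, $n\ge p+2$, and $p^{a-1}\ge248$. Then
$\nu(G)\ge p^{a-1}$ for each finite group $G$ that induces $\calf(m,k,n;a)$.
Thus $e(\calf(m,k,n;a))\ge p^{a-1}-an-v_p(n!)$.
\end{Thm}

\begin{proof}
Assume that $G$ induces $\calf$ and $\nu(G)<p^{a-1}$. As before, we may
assume that $O_{p'}(G)=1$. Theorem \ref{t:layer} applies by Lemma
\ref{l:Ruiz-sc}, and we use Notation \ref{n:layer}. By Lemma
\ref{l:normal}(b), $\rho_T$ is fixed by $W_0$.

Let $\chi_1,\dots,\chi_n$ be the characters by which $D$ acts on the factors
of $T^*$. The composition factors of the $D$-modules $\Hom(T,Z)$ and
$H^2(T;Z)$ are among the $\chi_i$ and the $\chi_i\chi_j$ for $i<j$, and all
of these are nontrivial. Since $|D|$ is prime to $p$, Lemma \ref{l:lift}
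shows that $\Lift(\rho_T)$ is nonempty, and that it has exactly one element
$\tau$ fixed by $D$. As $D\nsg W_0$, this element is fixed by $W_0$.

Let $R$ and $\alpha$ be as in Lemma \ref{l:witness}. We will show that
$\alpha^2$ fixes $\tau_i|_R$ for each $i$. By \eqref{e:glue}, this
contradicts Lemma \ref{l:witness}(b). The kernel of the projection
$T\to L_i/Z(L_i)$ is $W_0$-invariant, so it either contains $\Omega_1(T)$ or
is trivial. In the second case $L_i$ is large.

\smallskip\noindent\textbf{Case 1: } If the kernel contains $\Omega_1(T)$,
then $\tau_i$ restricts to a $D$-invariant homomorphism from $\Omega_1(T)$
to $Z(\til L_i)$. So $\tau_i|_R$ is trivial.

\smallskip\noindent\textbf{Case 2: } If the kernel is trivial and $\bG_i$ is
of classical type, then Lemma \ref{l:classicalp} applies to $\tau_i|_R$, by
Lemma \ref{l:witness}(a) and since $D$ fixes $\tau_i$.

\smallskip\noindent\textbf{Case 3: } Assume that the kernel is trivial and
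$\bG_i$ is of exceptional type. The order of its Weyl group divides
$|W(E_8)|=2^{14}\cdot3^5\cdot5^2\cdot7$, and its $p$-elements have order at
most $p$ since $p\ge5$. As $a\ge2$, Lemma \ref{l:torus}(a) implies that the
image of $\Omega_1(T)$ lies in a maximal torus of $\bG_i$. Since $W_0$ acts
faithfully on $\Omega_1(T)$, Lemma \ref{l:torus}(b) shows that
$|W_0|=m^{n-1}n!/2$ divides $|W(E_8)|$. But $|W_0|$ is divisible by $2^{15}$
if $p=5$ (when $m=4$ and $n\ge7$), by $3^8$ if $p=7$ (when $3\mid m$ and
$n\ge9$), and by $11$ if $p\ge11$. So this case does not occur.
\end{proof}

\section{Fusion systems over \texorpdfstring{$3$}{3}-groups of maximal class}
\label{s:three}

The fusion systems in the last section have no counterpart at $p=3$. Here we
use Theorem \ref{t:layer} differently, to show that if the exoticity index
is small, then $S$ is a Sylow subgroup of a component.

\begin{Thm} \label{t:three}
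Let $S$ be a nonabelian $3$-group with $|Z(S)|=3$ that has an abelian
subgroup of index $3$, rank $2$, and exponent $3^a$. Let $\calf$ be an
exotic fusion system over $S$ such that $O^{3'}(\calf)=\calf$, and such that
no proper nontrivial subgroup of $S$ is strongly closed in $\calf$. Then
$e(\calf)\ge a-9$.
\end{Thm}

\begin{proof}
Since $\calf$ is exotic, we may assume that $a\ge11$. Assume that $G$
induces $\calf$, that $O_{3'}(G)=1$, and that $\nu(G)-\nu(S)<a-9$. Since
$a<\nu(S)\le2a+1$, we have
\begin{equation} \label{e:small}
\nu(G)<3a-8 \qquad\text{and}\qquad \nu(G)<2\nu(S).
\end{equation}
In particular, Theorem \ref{t:layer} applies. Set $\Gamma=E(G)\ge S$.

By Lemma \ref{l:normal}(c), $S\cap Z(\Gamma)=1$. So there is a component $L$
such that the projection $S\to L/Z(L)$ is nontrivial on $Z(S)$, and hence is
injective. By \eqref{e:small}, $L$ is the only component with
$\nu(L/Z(L))\ge\nu(S)$. Therefore $L\nsg G$, and the projections to all
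other components are trivial on $Z(S)$. Thus $Z(S)\le L\,Z(\Gamma)$, and
$S\le L$ by Lemma \ref{l:normal}(c). By Theorem \ref{t:layer}(b), $L$ is a
central quotient of a universal group of Lie type $\bG^F$ over a field of
order $q$ prime to $3$. Let $d$ be the multiplicity of $q-1$ (if
$q\equiv1\bmod3$) or of $q+1$ (if $q\equiv2\bmod3$) in its order polynomial.

\smallskip\noindent\textbf{Case 1: } Assume that $d\ge3$. By \cite[Theorem
4.10.2]{GLS3}, a Sylow $3$-subgroup of $\bG^F$ has a normal subgroup
$(C_{3^b})^d$ for some $b\ge1$, with quotient isomorphic to a subgroup of
the Weyl group of $\bG$. The $3$-elements of that Weyl group have order at
most $2d+1$ in the classical types, and at most $9$ in the others, so at
most $3d$ in all cases. Hence $a\le b+1+\log_3d$. Also, the $3$-part of
$|Z(\bG^F)|$ is at most $d+1$. Since $bd\ge3b+d-3$, we get
\[ \nu(L)\ge bd-\log_3(d+1)\ge3a-6+d-3\log_3d-\log_3(d+1)>3a-8, \]
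which contradicts \eqref{e:small}.

\smallskip\noindent\textbf{Case 2: } Assume that $d\le2$. Since the Sylow
$3$-subgroups of $L$ are nonabelian, the order formulas show that $\bG^F$ is
one of $\SL_3(q)$, $\SU_3(q)$, $G_2(q)$, ${}^3D_4(q)$, or ${}^2F_4(q)$. In
each case, a Sylow $3$-subgroup $P\ge S$ of $L$ has an abelian subgroup
$P_0$ of index $3$, and $|Z(P)|=3$ (see \cite[\S\,5]{DRV}).

Choose $y\in S\smallsetminus P_0$. Then $C_{P_0}(y)=Z(P)$, and $Z(P)\le S$
since $y$ has a nontrivial fixed point on $S\cap P_0$. So
$C_P(S)\le C_P(y)=\gen{y}Z(P)\le S$. On the other hand, $\Aut_P(S)$ is a
$3$-subgroup of $\autf(S)$, and so $\Aut_P(S)=\Inn(S)$ by the Sylow axiom.
Hence $N_P(S)=S\,C_P(S)=S$, and $P=S$. Thus $\calf_S(L)$ is saturated, and
it has index prime to $3$ in $\calf$ by Lemma \ref{l:normal}(b). So
$\calf=\calf_S(L)$ is realizable, a contradiction.
\end{proof}

\begin{Ex} \label{ex:three}
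Let $S$ be a Sylow $3$-subgroup of $\PSL_3(q)$, where $v_3(q-1)=a\ge2$. Then
$|S|=3^{2a}$, $|Z(S)|=3$, and $S$ has an abelian subgroup $T$ of index $3$,
rank $2$, and exponent $3^a$. The subgroups $Z(S)\gen{y}\cong C_3\times C_3$,
for $y\in S\smallsetminus T$, form three $S$-conjugacy classes, and these
generate the three maximal subgroups of $S$ other than $T$. By
\cite[Theorem 5.10]{DRV} and \cite[Theorem 2.8]{Oliver}, there is a simple
exotic fusion system $\calf$ over $S$ in which the members of two of these
classes are essential, with automizer $\SL_2(3)$. A nontrivial strongly
closed subgroup contains $Z(S)$, hence contains all members of those two
classes, and so is equal to $S$. Thus $e(\calf)\ge a-9$ by Theorem
\ref{t:three}.
\end{Ex}

\section{Upper bounds} \label{s:upper}

It remains to construct groups that induce our fusion systems. The following
proposition starts from a finite group that induces too much fusion, and
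removes the excess by passing to an extension with elementary abelian
kernel. The group that we obtain is a finite quotient of a multiple HNN
extension of the kind used in \cite{LS}.

\begin{Prop} \label{p:graph}
Let $\calf$ be a fusion system over a finite $p$-group $S$, generated by
$\Inn(S)$ together with morphisms $\varphi_j\colon P_j\to S$ for
$1\le j\le g$. Let $H\ge S$ be a finite group such that
$\calf\le\calf_S(H)$. Then $\calf$ is induced by a finite group $G$ with
$\nu(G)\le\nu(H)+g|H|$.
\end{Prop}

\begin{proof}
Choose $h_j\in H$ such that $\varphi_j=c_{h_j}|_{P_j}$. Let $X$ be the
oriented graph with vertex set $H/S$ and edge set $\coprod_jH/P_j$, where
the edge $hP_j$ runs from $hS$ to $hh_j^{-1}S$. Let
$\partial\colon C_1\to C_0$ be its chain complex with coefficients in
$\F_p$, and set
\[ G=\bigl\{(c,h)\in C_1\rtimes H \,\big|\, \partial c=[hS]-[S]\bigr\}. \]
This is a subgroup of $C_1\rtimes H$, so it satisfies the bound. We identify
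$s\in S$ with $(0,s)\in G$. For $(c,h)\in G$ and $y\in S$,
\[ (c,h)(0,y)(c,h)^{-1}=\bigl(c-c_h(y)\cdot c,\ c_h(y)\bigr). \]
So $(c,h)$ conjugates a subgroup $P\le S$ into $S$ if and only if $Q=c_h(P)$
lies in $S$ and fixes $c$, and it then induces $c_h|_P$. In particular,
$(-[h_jP_j],h_j)\in G$ induces $\varphi_j$, and so $\calf\le\calf_S(G)$.

Conversely, assume that $Q=c_h(P)\le S$ fixes $c$. Then $Q$ fixes the
vertices $S$ and $hS$. Let $c'$ be the part of $c$ supported on the edges
fixed by $Q$. Each of the other $Q$-orbits of edges has length divisible by
$p$, and so contributes nothing to the coefficient in $\partial c$ of a
fixed vertex. Hence $\partial c'=[hS]-[S]$, and the vertices $S$ and $hS$
are joined by a path in the fixed subgraph $X^Q$.

Each vertex $yS$ of $X^Q$ determines a homomorphism $c_y^{-1}\colon Q\to S$,
up to composition with $\Inn(S)$. If $yP_j$ is an edge of $X^Q$, then
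$c_y^{-1}(Q)\le P_j$, and its endpoints determine $c_y^{-1}$ and
$\varphi_j\circ c_y^{-1}$. One of these is in $\calf$ if and only if the
other is. Since the vertex $S$ determines the inclusion, we conclude that
$c_h^{-1}|_Q$, and hence $c_h|_P$, is in $\calf$.
\end{proof}

\begin{Thm} \label{t:upper}
There is a constant $c$ such that $e(\Sol(q))\le2^{ca}$ for all odd $q$,
where $v_2(q^2-1)=a+1$. For each $p$ and $n$, there is a constant $c$ such
that $e(\calf(m,k,n;a))\le p^{ca}$ for all $m$, $k$, and $a$ as in Notation
\ref{n:Ruiz}.
\end{Thm}

\begin{proof}
Let $\calf$ be one of these fusion systems, over $S$. We call a quantity
bounded if it has a bound of the same kind as that claimed for $c$. Since
$\nu(S)/a$ is bounded, it suffices to show that $e(\calf)$ is at most a
bounded power of $|S|$.

We first claim that $S$ has a faithful complex character $\chi$ of bounded
degree $N$ that is constant on $\calf$-conjugacy classes. For
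$\calf(m,k,n;a)$, take the restriction of the Brauer character of the
natural module for $\GL_{mn}(q)$. For $\Sol(q)$, by \cite[Theorem 4.5]{LO},
the classifying space of $\calf$ maps to that of the $2$-compact group
$DI(4)$, by a map whose restriction to $BS$ is a monomorphism.
Ziemia\'nski \cite{Ziem} constructed a monomorphism from $DI(4)$ to the
$2$-completion of $U(2^{46})$. By the theorem of Dwyer and Zabrodsky
\cite{DZ}, the composite is induced on $BS$ by a faithful representation,
whose character is constant on $\calf$-conjugacy classes.

By Linnik's theorem \cite{Linnik}, there is a prime $\ell\equiv1$ (mod $|S|$)
that is at most a fixed power of $|S|$. The character $\chi$ defines an
embedding of $S$ in $H=\GL_N(\ell)$. Since representations of subgroups of
$S$ over $\F_\ell$ are determined by their Brauer characters, we have
$\calf\le\calf_S(H)$. Also, $T$ has bounded rank and bounded index in $S$,
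so each subgroup of $S$ is generated by a bounded number $s$ of elements.
Hence $\calf$ has at most $|S|^{2s}$ morphisms with target $S$. By
Proposition \ref{p:graph},
\[ e(\calf)\le\nu(H)+|S|^{2s}|H|\le2\,|S|^{2s}\ell^{N^2}. \qedhere \]
\end{proof}

Corollary \ref{CrD} now follows. For its second statement, one can take any
$\varepsilon<1/3$ when $p=2$, by Theorem \ref{t:Sol}. When $p\ge5$, one can
take any $\varepsilon<1/(p+2)$, by Theorem \ref{t:Ruiz} applied with
$k=m=p-1$ and $n=p+2$.

The exponents in our upper and lower bounds are far apart, and at $p=3$ we
have not shown that $e(\calf)$ can grow faster than $\log|S|$. This leaves
the following two questions.

\begin{Quest}
Does $\log_2e(\Sol(q))/v_2(q^2-1)$ converge as $v_2(q^2-1)\to\infty$, and if
so, to what? Does the second statement in Corollary \ref{CrD} hold when
$p=3$?
\end{Quest}

\begin{thebibliography}{GLS3}

\bibitem[AC]{AC} M. Aschbacher and A. Chermak, A group-theoretic approach to
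a family of $2$-local finite groups constructed by Levi and Oliver, Ann. of
Math. 171 (2010), 881--978.

\bibitem[AKO]{AKO} M. Aschbacher, R. Kessar, and B. Oliver, Fusion systems
in algebra and topology, Cambridge Univ. Press (2011).

\bibitem[BLO1]{BLO2} C. Broto, R. Levi, and B. Oliver, The homotopy theory
of fusion systems, J. Amer. Math. Soc. 16 (2003), 779--856.

\bibitem[BLO2]{BLO} C. Broto, R. Levi, and B. Oliver, Realizability of
fusion systems by discrete groups, arXiv preprint (2024).

\bibitem[BM]{BM} C. Broto and J. M\o ller, Chevalley $p$-local finite
groups, Algebr. Geom. Topol. 7 (2007), 1809--1919.

\bibitem[DRV]{DRV} A. D\'\i az, A. Ruiz, and A. Viruel, All $p$-local finite
groups of rank two for odd prime $p$, Trans. Amer. Math. Soc. 359 (2007),
1725--1764.

\bibitem[DZ]{DZ} W. Dwyer and A. Zabrodsky, Maps between classifying spaces,
Algebraic topology, Barcelona 1986, Lecture Notes in Math. 1298, Springer
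(1987), 106--119.

\bibitem[F]{Foote} R. Foote, A characterization of finite groups containing
a strongly closed $2$-subgroup, Comm. Algebra 25 (1997), 593--606.

\bibitem[GLS3]{GLS3} D. Gorenstein, R. Lyons, and R. Solomon, The
classification of the finite simple groups, number 3, Amer. Math. Soc.
(1998).

\bibitem[HL]{HL} E. Henke and J. Lynd, Extensions of the Benson--Solomon
fusion systems, Geometric and topological aspects of the representation
theory of finite groups, Springer Proc. Math. Stat. 242 (2018).

\bibitem[La]{Larsen} M. Larsen, On the conjugacy of element-conjugate
homomorphisms, Israel J. Math. 88 (1994), 253--277.

\bibitem[LS]{LS} I. Leary and R. Stancu, Realising fusion systems, Algebra
Number Theory 1 (2007), 17--34.

\bibitem[LO]{LO} R. Levi and B. Oliver, Construction of $2$-local finite
groups of a type studied by Solomon and Benson, Geom. Topol. 6 (2002),
917--990; correction, Geom. Topol. 9 (2005), 2395--2415.

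\bibitem[Li]{Linnik} Yu. V. Linnik, On the least prime in an arithmetic
progression I, Mat. Sbornik 15 (1944), 139--178.

\bibitem[O]{Oliver} B. Oliver, Simple fusion systems over $p$-groups with
abelian subgroup of index $p$: I, J. Algebra 398 (2014), 527--541.

\bibitem[P1]{Park1} S. Park, Realizing a fusion system by a single finite
group, Arch. Math. 94 (2010), 405--410.

\bibitem[P2]{Park2} S. Park, Minimal characteristic bisets and finite groups
realizing Ruiz--Viruel exotic fusion systems, J. Algebra 336 (2011),
349--362.

\bibitem[Ro]{Robinson} G. Robinson, Amalgams, blocks, weights, fusion
systems and finite simple groups, J. Algebra 314 (2007), 912--923.

\bibitem[Ru]{Ruiz} A. Ruiz, Exotic normal fusion subsystems of general
linear groups, J. London Math. Soc. 76 (2007), 181--196.

\bibitem[SS]{SS} T. Springer and R. Steinberg, Conjugacy classes, Seminar on
algebraic groups and related finite groups, Lecture Notes in Math. 131,
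Springer (1970), 167--266.

\bibitem[Z]{Ziem} K. Ziemia\'nski, A faithful unitary representation of the
$2$-compact group $DI(4)$, J. Pure Appl. Algebra 213 (2009), 1239--1253.

\end{thebibliography}

\end{document}
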